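# A Short Proof that the Price of Transparency in Team Contracts Is 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Li, Talgam-Cohen and Wu proved that when team production is submodular, full transparency earns at least 3/4 of the optimum over all public signaling and contract schemes, and that this is tight. Their proof steers a keep-or-delete algorithm by a potential function. We give a shorter, self-contained proof with no potential function. Offer every agent a raise proportional to his expected marginal contribution, and dismiss those who demand more. By the AM–GM inequality, the dismissals have paid for the raises once a quarter of the expected output is lost.

## 1. The theorem and what is new

### Model

There are $n$ agents, and agent $i$ can work at cost $c_i\ge0$. A *technology* is a monotone function $f:2^{[n]}\to[0,1]$. If the team $T$ works, the project succeeds with probability $f(T)$, which we call the *output*. We allow $f(\emptyset)>0$.

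For $i\in T$, write $T-i=T\setminus\{i\}$ and $f_i(T)=f(T)-f(T-i)$. The technology is *submodular* if $f_i(T)\ge f_i(S)$ whenever $i\in T\subseteq S$. For a vector $x$, write $x(T)=\sum_{i\in T}x_i$.

A *contract* is a vector of shares $\alpha\in[0,1]^n$. If $T$ works, agent $i$ gets $\alpha_if(T)-c_i\mathbf 1[i\in T]$ and the principal gets $(1-\sum_i\alpha_i)f(T)$. Let $V(f)$ be the principal's largest utility over all contracts and their pure Nash equilibria.

A state $\omega$ is drawn from a prior $\mathcal D$ on a finite set and determines a technology $f_\omega$. The principal commits to a public signal about $\omega$ and to a contract for each signal. Agents with posterior $\mu$ play the game with technology $f_\mu=\mathbb E_{\omega\sim\mu}f_\omega$. The optimal joint design and full transparency therefore earn

$$
\mathrm{OPT}=\sup_{\text{signaling schemes}}\mathbb E_\mu\,V(f_\mu)
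\qquad\text{and}\qquad
\mathrm{FULL}=\mathbb E_{\omega\sim\mathcal D}\,V(f_\omega).
$$

**Theorem** (Dütting, Li, Talgam-Cohen and Wu [1, Main Theorem 1]). *If every $f_\omega$ is submodular, then $\mathrm{FULL}\ge\frac34\mathrm{OPT}$. The constant $\frac34$ is best possible, even if every $f_\omega$ is additive.*

### The previous proof

To our knowledge, the proof in [1] is the only one so far. Its difficulty lies in an inequality for a single state, the Potential Lemma [1, Lemma 4.2].

That lemma is proved with an algorithm that keeps each agent as "high", keeps him as "low", or deletes him. The algorithm maintains a running budget, tests affordability, and compares values of a potential $\Phi$. A second quantity, the accumulated savings plus $\max\{\Phi,0\}$, is then shown never to decrease. This takes three cases, each with its own computation. Zero-cost agents need a separate reduction.

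### What is new

Our contribution is a different and simpler proof of the single-state inequality (Section 3). It has three ingredients:

- one greedy rule, which is to dismiss the agent who demands the largest raise;
- one AM–GM inequality, summed over the dismissed agents;
- one average of two consecutive teams.

It needs no potential, running budget or affordability test, and zero-cost agents need no special treatment. It also yields a stronger inequality than the Potential Lemma (Section 6). In addition, we simplify the tight example of [1] so that it can be checked in a few lines.

Several ideas are borrowed. The statement of the single-state inequality, the way the theorem follows from it, and estimate (1) below come from [1]. Averaging over posteriors is standard in Bayesian persuasion [3]. Removing agents until the output reaches a target appears in the scaling lemma of [2]. The way AM–GM produces the constant is reminiscent of the short proof of the 4/3 bound for selfish routing [4]. No result of these papers is assumed.

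## 2. Least shares

Say that nonnegative shares $\alpha$ *support* a team $T$ if $\alpha_if_i(T)\ge c_i$ for all $i\in T$. This says that no member of $T$ prefers to shirk. The *least shares* supporting $T$ are $\beta_i=c_i/f_i(T)$, with $\beta_i=0$ if $c_i=0$. An agent outside $T$ who is paid nothing has no reason to work.

Hence, as observed in [2], $V(f)$ is the maximum of $(1-\beta(T))f(T)$ over the supportable teams with $\beta(T)\le1$. The empty team gives $V(f)\ge0$, so $V(f)\ge(1-\beta(T))f(T)$ also holds when $\beta(T)>1$.

Now let $\alpha$ be any nonnegative shares supporting $T$, with no bound on their size. Lowering $\alpha_i$ to $\beta_i$ saves the principal

$$(\alpha_i-\beta_i)f(T)\ \ge\ (\alpha_i-\beta_i)f_i(T)=\alpha_if_i(T)-c_i .$$

Therefore

$$
V(f)\ \ge\ \bigl(1-\alpha(T)\bigr)f(T)+\sum_{i\in T}\bigl(\alpha_if_i(T)-c_i\bigr). \tag{1}
$$

## 3. A single state

When we apply the following lemma, $f$ will be the realized technology and $S$ the team hired when the state is hidden. The number $a_i$ will be agent $i$'s share in that team, and $d_i$ his expected marginal contribution.

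**Lemma.** *Let $f$ be a submodular technology and $S$ a team. For $i\in S$, let $a_i,d_i\ge0$ satisfy $a_id_i=c_i$, and suppose $a(S)\le1$. Put*

$$
B=1-a(S),\qquad X=f(S)-\tfrac14d(S),\qquad e_i=a_if_i(S)-c_i .
$$

*Then $V(f)\ge BX+\sum_{i\in S}e_i$.*

The idea is to raise each share from $a_i$ to $a_i+sd_i$, which costs $s\,d(S)$ in total. Dismissing an agent who still refuses to work returns at least $4s$ units of share per unit of output lost. So, whatever $s$ is, the raises are paid for once the output has fallen by $d(S)/4$. At that point the principal keeps at least the share $B$ of the output $X$. The terms $e_i$ absorb the error from not hitting $X$ exactly.

**Proof.** The *demand* of an agent $i$ in a team $T\subseteq S$ is the least $s\ge0$ such that

$$(a_i+sd_i)\,f_i(T)\ \ge\ c_i,$$

or $\infty$ if there is none. A positive demand means that $a_if_i(T)<c_i=a_id_i$. This forces $a_i,d_i>0$ and $f_i(T)<d_i$.

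*Step 1: dismiss greedily.* Start with $T=S$ and repeatedly dismiss an agent with the highest demand. Stop when all demands are zero, or when the next dismissal would take the output below $X$. Thus $f(T)\ge X$ throughout.

By submodularity, demands never increase as the team shrinks. In particular, the agents with $e_i\ge0$ always have demand zero and are never chosen for dismissal.

Let $Q=\sum_{i\in S}\max\{e_i,0\}$. Suppose $R\subseteq S$ contains all agents with $e_i\ge0$ and is supported by shares $\alpha\ge a$. Then $\alpha_if_i(R)-c_i\ge\max\{e_i,0\}$ for each $i\in R$, so (1) gives

$$
V(f)\ \ge\ \bigl(1-\alpha(R)\bigr)f(R)+Q. \tag{2}
$$

If we stop because all demands are zero, then (2) with $R=T$ and $\alpha=a$ gives $V(f)\ge Bf(T)+Q\ge BX+Q$, and we are done.

Otherwise we stop at a team $T$ and an agent $k$ of highest demand $s>0$, with

$$f(T-k)<X\le f(T).$$

Put $m=f_k(T)$. Since $m>0$, the demand $s$ is finite. From now on let

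$$\alpha_i=a_i+sd_i\qquad(i\in S).$$

Then $\alpha_km=c_k$. The shares $\alpha$ support $T$, and by submodularity they support $T-k$.

*Step 2: the dismissals pay for the raises.* Let $i$ be a dismissed agent or the agent $k$, and let $m_i$ be his marginal contribution when he was chosen. The highest demand never increases, so his demand at that time was at least $s$. Hence $\alpha_im_i\le c_i=a_id_i$. By AM–GM,

$$
4s\,m_i\ \le\ \frac{4\,a_i\cdot sd_i}{a_i+sd_i}\ \le\ a_i+sd_i=\alpha_i .
$$

Let $R$ be either $T$ or $T-k$. Summing over $i\in S\setminus R$, the marginals $m_i$ telescope and give $4s\,(f(S)-f(R))\le\alpha(S\setminus R)$. Therefore

$$
1-\alpha(R)\ =\ B-s\,d(S)+\alpha(S\setminus R)\ \ge\ B+4s\bigl(X-f(R)\bigr). \tag{3}
$$

*Step 3: average the two teams.* By (2) and (3),

$$
V(f)\ \ge\ Q+By+4s\,(X-y)\,y\qquad\text{for both } y=f(T)\text{ and } y=f(T-k).
$$

These two values differ by $m$, and $X$ lies between them. Choose $y$ at random from the two, with mean $X$. Its variance is at most $m^2/4$, so taking expectations gives

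$$
V(f)\ \ge\ Q+BX-4s\operatorname{Var}(y)\ \ge\ Q+BX-sm^2 .
$$

Finally, $f_k(S)\le m<d_k$ and $(a_k+sd_k)m=c_k$, so

$$sm^2\ \le\ sd_km\ =\ c_k-a_km\ \le\ -e_k .$$

Hence $V(f)\ge BX+Q+e_k$. Since $e_k<0$, this is at least $BX+\sum_{i\in S}e_i$. ∎

## 4. Proof that $\mathrm{FULL}\ge\frac34\mathrm{OPT}$

Fix a posterior $\mu$ and let $g=f_\mu$, which is a submodular technology. Let $S$ be an optimal team for $g$, let $a$ be its least shares, and put $d_i=g_i(S)$. Then $a_id_i=c_i$ and $V(g)=B\,g(S)$, where $B=1-a(S)\ge0$.

Remove the members of $S$ one at a time. By submodularity, removing $i$ lowers $g$ by at least $d_i$. Hence $d(S)\le g(S)$.

Apply the Lemma to every $f_\omega$ with these same $S$, $a$ and $d$, and average over $\omega\sim\mu$. Each $e_i$ has mean $a_id_i-c_i=0$, so

$$
\mathbb E_{\omega\sim\mu}V(f_\omega)\ \ge\ B\Bigl(g(S)-\tfrac14d(S)\Bigr)\ \ge\ \tfrac34B\,g(S)\ =\ \tfrac34V(f_\mu).
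$$

Now average over the posteriors of any signaling scheme. Posteriors average to the prior, so the left side becomes $\mathrm{FULL}$. Taking the supremum over schemes gives $\mathrm{FULL}\ge\frac34\mathrm{OPT}$. ∎

## 5. Proof that $\frac34$ is best possible

Take $n$ agents, each of cost $1/(4n^2)$, and $n$ equally likely states $\omega\in[n]$. Use the additive technologies

$$
f_\omega(T)=\tfrac12\,\mathbf 1[\omega\in T]+\frac{|T|}{2n}.
$$

With no disclosure, the technology is $|T|/n$. Shares of $1/(4n)$ support the full team, so $\mathrm{OPT}\ge\frac34$.

Now reveal $\omega$, and consider a team containing $xn$ agents other than agent $\omega$, where $0\le x\le1$. Each of them has marginal contribution $1/(2n)$ and so needs a share of at least $1/(2n)$. By AM–GM, the principal earns at most

$$
\Bigl(1-\frac x2\Bigr)\Bigl(\frac12+\frac1{2n}+\frac x2\Bigr)\ \le\ \Bigl(\frac34+\frac1{4n}\Bigr)^2 .
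$$

Thus $\mathrm{FULL}/\mathrm{OPT}\le\frac43\bigl(\frac34+\frac1{4n}\bigr)^2$, which tends to $\frac34$ as $n\to\infty$. This completes the proof of the Theorem. ∎

## 6. Two remarks

**A stronger inequality.** Write $x^+=\max\{x,0\}$. For nonempty $S$, Section 3 proves

$$
V(f)\ \ge\ BX+\sum_{i\in S}e_i^+-\max_{i\in S}\,(-e_i)^+ .
$$

The Potential Lemma of [1] is this inequality with the maximum replaced by a sum. It charges for every agent with $e_i<0$, whereas our proof charges for at most one.

**Complementary agents.** The companion result [1, Main Theorem 2] says that with supermodular technologies one can have $\mathrm{FULL}=0<\mathrm{OPT}$, even for two agents. For completeness, here is a symmetric example.

Take two equally likely states $\omega\in\{1,2\}$ and costs $c_1=c_2=\frac5{13}$. Let $f_\omega(\{1,2\})=1$ and $f_\omega(\{\omega\})=\frac5{13}$, and let $f_\omega$ vanish on the other two teams. Each $f_\omega$ is monotone and supermodular.

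If $\omega$ is revealed, the team $\{\omega\}$ needs the share $1$, and the pair needs a total share of $\frac5{13}+\frac58>1$. So $\mathrm{FULL}=0$. With no disclosure, each member of the pair has marginal contribution $\frac{21}{26}$ and needs the share $\frac{10}{21}$. So $\mathrm{OPT}\ge\frac1{21}$.
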